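\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The Cauchy integral with arbitrary slopes]{Calder\'on commutators and the Cauchy integral with arbitrary slopes. Exponential growth of the simplex Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the simplex Hilbert transform of degree $n$ has asymptotically no cancellation over $o((4/\pi)^n)$ consecutive scales, so its norm grows at least exponentially with $n$. We also show that the discrete Cauchy integral has no bound that is uniform over the measures used to average the slopes. Such a bound does hold when the derivative of the Lipschitz function is the Fourier transform of a finite measure.
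\end{abstract}

\maketitle

\section{Introduction}

This article is about the reach of Calder\'on's plan for estimating his commutators, which is recalled in the introduction of Muscalu's paper \cite{muscalu}.

Let $A$ be a Lipschitz function and $a=A'$. The difference quotient $(A(x+t)-A(x))/t$ equals $\int_0^1a(x+\alpha t)\,d\alpha$. Hence the commutator of order $n-1$ is an average, over the slopes $\alpha_j$, of the multilinear Hilbert transforms
\begin{equation}\label{mht}
p.v.\int_\R f(x+t)\,a(x+\alpha_2t)\cdots a(x+\alpha_nt)\,\frac{dt}{t}.
\end{equation}
The plan is to bound \eqref{mht} first and to average afterwards. A single operator dominates \eqref{mht} for all slopes at once (see \cite{zk}). It is the {\it simplex Hilbert transform} $H_n$, whose truncations are
\begin{equation}\label{simplex}
H_n^{r,R}(f_1,\dots,f_n)(x)=\int_{r<|t|<R}f_1(x+te_1)\cdots f_n(x+te_n)\,\frac{dt}{t},\qquad x\in\R^n.
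\end{equation}
We fix exponents $1\le p,p_1,\dots,p_n\le\infty$ with $1/p=\sum_j1/p_j$, and $\|\cdot\|$ denotes the norm from $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$. With $N=\log(R/r)$, H\"older's inequality gives
\begin{equation}\label{trivial}
\|H_n^{r,R}\|\le 2N.
\end{equation}

In low degree the plan has been successful. Lacey and Thiele \cite{lt} bounded the bilinear Hilbert transform. The operator $H_2$ was bounded in \cite{oa1}, and then in the whole open range by Li, Liu, Wang and Wu \cite{llww}. The trilinear Hilbert transform with slopes $1,2,3$ was bounded in \cite{oa2}, with further exponents due to Hu \cite{hu}. For general $n$, Zorin-Kranich \cite{zk}, extending work of Tao \cite{tao}, improved \eqref{trivial} to $o_n(N)$. Durcik, Kova\v{c} and Thiele \cite{dkt} obtained $O_n(N^{1-2^{1-n}})$ for suitable exponents.

To pass from the commutators to the Cauchy integral one also needs to control the dependence on $n$. The commutators grow at most polynomially, which yields the theorem of Coifman, McIntosh and Meyer \cite{cmm}. For real $A$ with $\|a\|_\infty\le1$ they are even uniformly bounded \cite{hmp}. Any subexponential bound for $\|H_n\|$ would therefore give a proof of \cite{cmm} along Calder\'on's lines. The standard test functions do not rule this out, since polynomial phases produce a lower bound of order only $\log n$ \cite{parissis}. Our first theorem does rule it out. Set
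\begin{equation}\label{kappa}
\kappa_n=\Big(\frac\pi2\Big)^{n+1}\tan\frac{\pi}{2^{n+1}}\le\pi\Big(\frac\pi4\Big)^n .
\end{equation}

\begin{theorem}\label{main}
For every $n\ge1$, all exponents as above and all $0<r<R$,
\begin{equation}\label{lower}
\|H_n^{r,R}\|\ge 2(N-3)\,e^{-\kappa_nN}.
\end{equation}
In particular, \eqref{trivial} is asymptotically sharp when $N\to\infty$ and $N=o((4/\pi)^n)$, and
$$\sup_{r,R}\|H_n^{r,R}\|\ge c\,(4/\pi)^n$$
for an absolute constant $c>0$.
\end{theorem}

The principal value operator inherits this growth, as we will see in Section \ref{sec2}.

The obstruction is visible in the Cauchy integral itself, and in one discrete dimension. Let $a$ be a bounded real function and $\nu$ a probability measure of slopes. For finitely supported $f$ on $\Z$ put
\begin{equation}\label{cauchy}
C_{\nu,a}f(x)=\sum_{t\in\Z\setminus\{0\}}\frac{f(x+t)}{t\,\big(1+i\int a(x+\alpha t)\,d\nu(\alpha)\big)}.
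\end{equation}
If $\nu$ is Lebesgue measure on $[0,1]$, the denominator is $t+i(A(x+t)-A(x))$. This is the discrete Cauchy integral, and by \cite{cmm} its norm on $\ell^2(\Z)$ is controlled by $\|a\|_\infty$. An argument that treats each tuple of slopes uniformly would give the same conclusion for every $\nu$.

\begin{theorem}\label{counter}
For every large $n$ there are $n+1$ integer slopes and a function $a:\Z\to[-80,80]$ with the following property. If $\nu$ is the uniform probability measure on these slopes, then
$$\|C_{\nu,a}\|_{\ell^p(\Z)\to\ell^p(\Z)}\ge e^{n/20}\qquad\text{for all }1\le p\le\infty.$$
\end{theorem}

The choice of $\nu$ stops mattering if $a$ is measured in a stronger norm. Write $\|a\|_B$ for the total variation of the measure whose Fourier transform is $a$.

\begin{theorem}\label{positive}
For $1<p<\infty$, every real $a$ and every probability measure $\nu$,
$$\|C_{\nu,a}\|_{\ell^p(\Z)\to\ell^p(\Z)}\le C_p\,(1+\|a\|_B)^2 .$$
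The same bound holds on $L^p(\R)$ for the truncations of the corresponding integral operator.
\end{theorem}

A power series expansion gives this only for $\|a\|_B<1$. We will deduce the general case from a functional calculus for Schur multipliers.

Two questions are not settled here. We do not decide whether $H_n$ is bounded for a fixed $n\ge3$. Also, our examples live on $\R^n$ or on $\Z$, and they do not determine the growth of \eqref{mht} on the real line.

The idea behind Theorems \ref{main} and \ref{counter} is the following. The parity of $n+1$ signs is orthogonal to every function of only $n$ of them. Modulo $2^{n+1}$, however, it is a sum of such functions. So the inputs of \eqref{simplex}, together with a dual function, can produce a phase of size $\eta=\pi2^{-n}$ whose sign is this parity. The mean of the phase is of first order in $\eta$, while its fluctuation costs only $\eta^2$. Multiplying many independent copies, we synthesize a prescribed unimodular function of $t$ almost for free.

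This congruence is the mechanism behind the nonclassical polynomials of Tao and Ziegler \cite{tz}. Bhowmick and Lovett \cite{bl} used such polynomials, of logarithmic degree, to correlate with the majority function. The power of logarithmically many players in communication complexity goes back to Grolmusz \cite{grolmusz}. On the real line the addition of $n+1$ variables produces carries, which damp the mean by a factor $(2/\pi)^{n+1}$. The argument survives because $2\cdot\frac2\pi>1$.

\section{Reduction to a representation theorem}\label{sec2}

We first describe the phases that can be synthesized. The symbol $\E$ denotes expectation.

\begin{definition}\label{mass}
A real function $\Theta$ on $\R$ has mass $M>0$ if there is a random pair $(\xi,\varphi)\in\R\times\T$, where $\T=\R/\Z$, such that
$$\Theta(t)=M\,\E\cos2\pi(\xi t+\varphi)\qquad\text{for all }t.$$
\end{definition}

For instance, a nonzero real function $a$ with $\|a\|_B<\infty$ has mass $\|a\|_B$.

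\begin{theorem}\label{rep}
Let $n\ge1$ and let $\Theta$ have mass $M$. There are jointly measurable random functions $f_0,\dots,f_n$ on $\R^n$, of modulus one everywhere, such that
\begin{equation}\label{identity}
\E\,f_0(x)\,f_1(x+te_1)\cdots f_n(x+te_n)=e^{-\kappa_nM}\,e^{i\Theta(t)}
\end{equation}
for every $x\in\R^n$ and every $t\in\R$.
\end{theorem}

We prove this in the next section. Here we derive Theorems \ref{main} and \ref{counter} from it. Both use the odd function
$$\Theta_{r,R}(t)=\int_{1/R}^{1/r}\sin(st)\,\frac{ds}{s},$$
which has mass $\log(R/r)$. Recall that $\int_0^\infty\frac{\sin s}{s}\,ds=\frac\pi2$. For $X>0$, the part of this integral over $(0,X)$ is at most $X$ in modulus, and the part over $(X,\infty)$ is at most $2/X$. Therefore
\begin{equation}\label{sign}
\Big|\Theta_{r,R}(t)-\frac\pi2\sgn t\Big|\le\frac{|t|}{R}+\frac{2r}{|t|}.
\end{equation}

\subsection*{Proof of Theorem \ref{main}}
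Take $\Theta=\Theta_{r,R}$. By \eqref{sign},
\begin{equation}\label{scalar}
\operatorname{Im}\int_{r<|t|<R}e^{i\Theta(t)}\,\frac{dt}{t}=2\int_r^R\sin\Theta(t)\,\frac{dt}{t}\ge2(N-3).
\end{equation}
Let $f_0,\dots,f_n$ be as in Theorem \ref{rep}. Restrict $f_0$ to $[-L,L]^n$ and the other functions to $[-L-R,L+R]^n$. Integrating \eqref{identity} we get
$$\E\operatorname{Im}\int f_0\,H_n^{r,R}(f_1,\dots,f_n)\,dx\ge(2L)^n\,2(N-3)\,e^{-\kappa_nN}.$$
For each realization, the integral on the left has modulus at most $(2L+2R)^n\|H_n^{r,R}\|$. Letting $L\to\infty$ gives \eqref{lower}. The choice $N=3+1/\kappa_n$ gives the last assertion. \qed

\medskip

To pass to the principal value, note that multiplying $f_1$ by $e^{2\pi i\xi x_1}$ modulates the kernel without changing any norm. The function $(1-|t|/R)_+$ is an average of characters. So multiplying the kernel by
$$(1-|t|/R)_+-(1-|t|/r)_+$$
at most doubles the norm. The resulting kernel differs from that of \eqref{simplex} by a function of $L^1$ norm at most $4$. Hence $\|H_n^{r,R}\|\le2\|H_n\|+4$.

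For the Cauchy integral we have to express an exponential through resolvents. Fix $\delta=\pi/20$ and let $\Gamma=\{s\pm i\delta:|s|\le3\pi\}$.

\begin{lemma}\label{resolvent}
For every large $q$ there is a complex measure $\mu$ on $\Gamma$, with $\|\mu\|\le6e^{q(\delta+\delta^2)}$, such that
$$\Big|e^{iqm}-\int_\Gamma\frac{d\mu(z)}{z-m}\Big|\le\frac12\qquad\text{for all }m\in[-\pi,\pi].$$
\end{lemma}

The proof is postponed to the end of the section.

\subsection*{Proof of Theorem \ref{counter}}
Let $q=n+1$ and define $R$ by $\log(200R)=1/(10\kappa_n)$. Take $\Theta=\Theta_{1/20,\,10R}$, whose mass is $1/(10\kappa_n)$. By \eqref{sign} it is within $1/5$ of $\frac\pi2\sgn t$ for $1\le|t|\le R$. For such $t$, the functions of Theorem \ref{rep} satisfy
\begin{equation}\label{bias}
\sgn t\cdot\E\operatorname{Im}\Big(f_0(x)\prod_{j=1}^nf_j(x+te_j)\Big)\ge e^{-1/10}\cos\frac15>\frac34 .
\end{equation}

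We now store the coordinates of $x$ in the digits of an integer, and the index $j$ in its residue modulo $q$. Let $D$ be a large integer and let $\mathcal X$ consist of the numbers
$$X=q\sum_{i=0}^nx_iD^i,\qquad x_i\in\Z,\quad R\le x_i\le D-1-R .$$
We choose $D$ so large that $|\mathcal X|\ge D^{n+1}/2$. For $y\in\Z$ let $d(y)\in\Z^n$ have the coordinates $\lfloor y/(qD^i)\rfloor\bmod D$, for $1\le i\le n$. The slopes are
$$\alpha_0=0,\qquad\alpha_j=qD^j+j\quad(1\le j\le n).$$
Suppose that $X\in\mathcal X$, $|t|<R$ and $t\equiv1\pmod q$. Then $0\le qx_0+jt<qD$, so no carries occur in $X+\alpha_jt$. With the convention $e_0=0$, it follows that
\begin{equation}\label{digits}
d(X+\alpha_jt)=d(X)+te_j,\qquad X+\alpha_jt\equiv j\pmod q,\qquad0\le j\le n.
\end{equation}

Put $w(t)=(1-|t|/R)_+$ and consider the linear functional
$$\mathcal L(G)=\frac1{|\mathcal X|}\sum_{X\in\mathcal X}\ \sum_{t\equiv1\ (q)}G(X,t)\,\frac{w(t)}{t}.$$
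We have $|\mathcal L(G)|\le\sigma\|G\|_\infty$, where
\begin{equation}\label{sigma}
\sigma=\sum_{t\equiv1\ (q)}\frac{w(t)}{|t|}\gtrsim\frac{\log(R/q)}{q}\gtrsim\frac1n\Big(\frac4\pi\Big)^n .
\end{equation}
By \eqref{bias}, we can fix a realization of $f_0,\dots,f_n$ for which
$$G(X,t)=\prod_{j=0}^nf_j(d(X)+te_j)\qquad\text{satisfies}\qquad|\mathcal L(G)|\ge\tfrac34\sigma .$$
For $y\equiv j\pmod q$, with $0\le j\le n$, let $a_0(y)\in[-\pi,\pi]$ be an argument of $f_j(d(y))$. Then \eqref{digits} says that, at all points seen by $\mathcal L$,
$$G=e^{iqm},\qquad m(X,t)=\int a_0(X+\alpha t)\,d\nu(\alpha)\in[-\pi,\pi].$$
Lemma \ref{resolvent} therefore provides a point $z=s\pm i\delta\in\Gamma$ with
\begin{equation}\label{large}
\Big|\mathcal L\Big(\frac1{z-m}\Big)\Big|\ge\frac{\sigma}{24}\,e^{-q(\delta+\delta^2)}.
\end{equation}
Define $a=\pm(a_0-s)/\delta$, with the same sign. Then $\|a\|_\infty\le4\pi/\delta=80$ and
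$$z-m(X,t)=\pm i\delta\Big(1+i\int a(X+\alpha t)\,d\nu(\alpha)\Big).$$

It remains to compare \eqref{large} with the norm of $C_{\nu,a}$. Let $\mathcal Y$ be the set of $y\equiv1\pmod q$ with $0\le y<qD^{n+1}$, so that $|\mathcal Y|\le2|\mathcal X|$. If $X\in\mathcal X$ and $|t|<R$, then $X+t\in\mathcal Y$ exactly when $t\equiv1\pmod q$. Write $w$ as an average of the characters $e^{2\pi i\xi t}$. Then $\pm i\delta\,|\mathcal X|\,\mathcal L(1/(z-m))$ is an average of the sums
$$\sum_{X\in\mathcal X}e^{-2\pi i\xi X}\,C_{\nu,a}\big(e^{2\pi i\xi\,\cdot}1_{\mathcal Y}\big)(X).$$
Each of them has modulus at most $2|\mathcal X|\,\|C_{\nu,a}\|_{\ell^p\to\ell^p}$. Combining this with \eqref{sigma} and \eqref{large}, we find
$$\|C_{\nu,a}\|_{\ell^p\to\ell^p}\gtrsim\frac1n\exp\Big(n\Big(\log\frac4\pi-\delta-\delta^2\Big)\Big).$$
Since $\log(4/\pi)-\delta-\delta^2>0.059$, the theorem follows. \qed

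\subsection*{Proof of Lemma \ref{resolvent}}
Consider the entire function
$$\chi(z)=\sqrt{q/\pi}\int_{-2\pi}^{2\pi}e^{-q(z-v)^2}\,dv .$$
For real $s$ and $y$ it satisfies $0\le\chi(s)\le1$ and $|\chi(s+iy)|\le e^{qy^2}\chi(s)$. The Gaussian tail bound gives
$$\chi(\pm3\pi)\le e^{-q\pi^2},\qquad1-\chi(m)\le e^{-q\pi^2}\quad\text{for }|m|\le\pi .$$
Apply Cauchy's formula to $e^{iqz}\chi(z)$ on the rectangle $|\operatorname{Re}z|\le3\pi$, $|\operatorname{Im}z|\le\delta$. The vertical sides contribute $O(e^{q(\delta+\delta^2-\pi^2)})$, which tends to zero. The horizontal sides give the measure $d\mu=(2\pi i)^{-1}e^{iqz}\chi(z)\,dz$ on $\Gamma$. Their total length is $12\pi$, so $\|\mu\|\le6e^{q(\delta+\delta^2)}$. \qed

\section{Proof of Theorem \ref{rep}}\label{sec3}

It is convenient to use the symmetric coordinates
\begin{equation}\label{coords}
u_0=t+x_1+\dots+x_n,\qquad u_i=-x_i\quad(1\le i\le n),
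\end{equation}
in which $t=u_0+\dots+u_n$. For each $0\le j\le n$, the point $x+te_j$ is an invertible linear function of $(u_i)_{i\ne j}$. So it suffices to construct random unimodular functions $F_j$ of $u$, with $F_j$ independent of $u_j$, such that
\begin{equation}\label{goal}
\E\,F_0(u)\cdots F_n(u)=e^{-\kappa_nM}e^{i\Theta(u_0+\dots+u_n)}.
\end{equation}
Call a function {\it admissible} if it has such a factorization $F_0\cdots F_n$. Finite products of admissible functions are admissible.

\subsection*{A small admissible phase}
Let $h(v)=1$ if $\cos2\pi v\ge0$, and $h(v)=-1$ otherwise. Given $\xi\in\R$ and $\omega\in\T^{n+1}$, put
$$h_i=h(\xi u_i+\omega_i),\qquad b=h_0h_1\cdots h_n,\qquad\eta=\pi2^{-n}.$$
We claim that $e^{i\eta b}$ is admissible. Replacing the factors $h_i$ by $h_i-1$ one at a time, we obtain
\begin{equation}\label{telescope}
b=\prod_{i=0}^n(h_i-1)+\sum_{j=0}^n\phi_j,\qquad\phi_j=\prod_{i<j}(h_i-1)\prod_{i>j}h_i .
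\end{equation}
The first product equals $0$ or $(-2)^{n+1}$, so $\eta$ times it lies in $2\pi\Z$. Hence $e^{i\eta b}=\prod_je^{i\eta\phi_j}$. Since $\phi_j$ does not involve $u_j$, the claim follows.

\subsection*{The mean of the phase}
Draw $(\xi,\varphi)$ as in Definition \ref{mass}. Then draw $\omega\in\T^{n+1}$ with the probability density
$$1+\cos2\pi(\omega_0+\dots+\omega_n-\varphi).$$
The function $h$ has mean zero, and
$$\int_\T h(v+\theta)\,e^{2\pi i\theta}\,d\theta=\frac2\pi\,e^{-2\pi iv}.$$
Put $\gamma=(2/\pi)^{n+1}$. Integrating in $\omega$, we see that the conditional expectation of $b$ given $(\xi,\varphi)$ is $\gamma\cos2\pi(\xi t+\varphi)$. So $\E\,b=\gamma\,\Theta(t)/M$. Because $b=\pm1$, this gives
\begin{equation}\label{one}
\E\,e^{i\eta b}=\cos\eta+i\,\frac{\gamma\sin\eta}{M}\,\Theta(t)\qquad\text{for every }u.
\end{equation}

\subsection*{Many copies}
Let $b_1,b_2,\dots$ be independent copies of the random function $b$. Let $P$ be an independent Poisson variable with mean $\rho=M/(\gamma\sin\eta)$. The function $\prod_{k\le P}e^{i\eta b_k}$ is admissible, with the explicit factors supplied by \eqref{telescope}. Since $\E\,\zeta^P=e^{\rho(\zeta-1)}$ for complex $\zeta$, formula \eqref{one} yields
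$$\E\prod_{k\le P}e^{i\eta b_k}=\exp\big(-\rho(1-\cos\eta)+i\Theta(t)\big).$$
Finally, $\rho(1-\cos\eta)=M\gamma^{-1}\tan(\eta/2)=\kappa_nM$. This is \eqref{goal}. \qed

\section{Appendix 1: Quadratic estimates for exponentials of Schur multipliers}

In this section we prove Theorem \ref{positive}. We work on $\R$. The same argument applies on $\Z$, with sums in place of integrals.

Say that a real kernel $\Theta(x,y)$ is a {\it Schur multiplier of mass $M$} if
\begin{equation}\label{schur}
\Theta(x,y)=M\,\E\,U(x)V(y)
\end{equation}
for a pair of jointly measurable random functions $U,V$ with values in $[-1,1]$. No smoothness is assumed. Expanding $e^{i\Theta}$ in a power series shows that multiplying the kernel of an operator by it costs at most $e^M$. For the Hilbert kernel the cost is much smaller.

\begin{theorem}\label{calculus}
Let $\Theta$ be a Schur multiplier of mass $M$ and let $1<p<\infty$. Then, uniformly in $0<r<R$,
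$$\Big\|\int_{r<|x-y|<R}\frac{e^{i\Theta(x,y)}}{y-x}\,f(y)\,dy\Big\|_{L^p(dx)}\le C_p\,(1+M)^2\,\|f\|_p .$$
\end{theorem}

\begin{proof}
We use Maurey's method of random sampling \cite{pisier}, in the Poisson form of Section \ref{sec3}. We may assume $M\ge1$. We may also assume that $U$ and $V$ take the values $\pm1$. Indeed, a number $U\in[-1,1]$ is the mean of the sign of $U-v$, with $v$ uniform in $[-1,1]$, and we can use independent copies of $v$ for $U$ and for $V$.

Let $(U_k,V_k)$ be independent copies of $(U,V)$. Put $\eta=1/M$ and let $P$ be an independent Poisson variable with mean $M/\sin\eta\le2M^2$. The computation that ended Section \ref{sec3} gives
\begin{equation}\label{sample}
e^{i\Theta(x,y)}=e^{M\tan(\eta/2)}\ \E\exp\Big(i\eta\sum_{k\le P}U_k(x)V_k(y)\Big),
\end{equation}
and the first factor on the right is at most $e$.

Fix a realization. The values of $V_1,\dots,V_P$ divide the line into at most $2^P$ sets $S$. For fixed $x$, the exponential in \eqref{sample} is constant in $y$ on each of them. Writing $H$ for the truncated Hilbert transform, the corresponding operator is thus dominated pointwise by $\sum_S|H(f1_S)|$. It suffices to show that
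\begin{equation}\label{cells}
\Big\|\sum_S|H(f1_S)|\Big\|_p\le C_p\,(1+P)\,\|f\|_p,
\end{equation}
since we can then take expectations.

Let $s=P+2p'$. The norm of $H$ on $L^s(\ell^s)$ equals its norm on $L^s$, which is $O(s)$. The truncated kernels satisfy H\"ormander's condition uniformly. So the vector valued Calder\'on--Zygmund theorem \cite{bcp}, with the decomposition for the level $\lambda$ performed at a small multiple of the height $\lambda/s$, shows that $H$ maps $L^1(\ell^s)$ into $L^{1,\infty}(\ell^s)$ with norm $O(s)$. As $s\ge2p'$, Marcinkiewicz interpolation gives the bound $O_p(s)$ on $L^{p'}(\ell^s)$. By duality the same bound holds on $L^p(\ell^{s'})$.

For sequences of length at most $2^P$, the $\ell^1$ norm is at most $2^{P/s}\le2$ times the $\ell^{s'}$ norm. The $\ell^{s'}$ norm of $(f1_S)_S$ is $|f|$. This proves \eqref{cells}.
\end{proof}

The kernel $\Theta_{r,R}(y-x)$, together with \eqref{scalar}, shows that $(1+M)^2$ cannot be replaced by $o(M)$.

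To deduce Theorem \ref{positive}, put
$$\Theta(x,y)=\int a\big((1-\alpha)x+\alpha y\big)\,d\nu(\alpha).$$
Write $a$ as in Definition \ref{mass} and use the addition formula for the cosine. This exhibits $\Theta$ as a Schur multiplier of mass $2\|a\|_B$. Now apply Theorem \ref{calculus} under the integral sign in
$$\frac1{1+i\Theta}=\int_0^\infty e^{-\lambda}\,e^{-i\lambda\Theta}\,d\lambda .$$

\section{Appendix 2: The loss in the representation theorem}

One may wonder whether a better construction would make $\kappa_n$ decay faster than exponentially. It would not. Only the base is open, and it lies between $2/\pi$ and $\pi/4$.

\begin{theorem}\label{sharp}
Suppose that Theorem \ref{rep} holds in degree $n$ with some $\kappa\ge0$ in place of $\kappa_n$. Then
$$\kappa\ge\frac1{\pi(n+3)}\Big(\frac2\pi\Big)^{n+1}.$$
\end{theorem}

\begin{proof}
Take $\Theta(t)=M\cos2\pi t$ and use the coordinates \eqref{coords}. For some realization,
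$$e^{-\kappa M}\le\Big|\int_{[0,1]^{n+1}}F_0\cdots F_n\,e^{-iM\cos2\pi(u_0+\dots+u_n)}\,du\Big| .$$
Apply the Cauchy--Schwarz inequality once in each variable, as in \cite{bns}. The $j$th application removes $F_j$ and doubles $u_j$. The result is
$$e^{-2^{n+1}\kappa M}\le\E\cos(MZ),\qquad Z=\operatorname{Re}\prod_{j=0}^n\big(e^{2\pi iu_j}-e^{2\pi iu_j'}\big),$$
where all the $u_j,u_j'$ are independent and uniform in $[0,1]$. Hence
\begin{equation}\label{defect}
\E(1-\cos MZ)\le2^{n+1}\kappa M\qquad\text{for all }M>0.
\end{equation}
The law of the product defining $Z$ is rotation invariant. Therefore
$$|Z|\le2^{n+1},\qquad\E|Z|=\frac2\pi\Big(\frac4\pi\Big)^{n+1}\ge1.$$
Now use $\int_0^\infty(1-\cos MZ)M^{-2}\,dM=\frac\pi2|Z|$. The range $M<2^{-n-1}$ contributes at most $|Z|/2$, and the range $M>4$ at most $1/2$. Integrating \eqref{defect} against $M^{-2}\,dM$ over the remaining range gives
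$$\tfrac12\E|Z|\le\tfrac{\pi-1}{2}\E|Z|-\tfrac12\le2^{n+1}\kappa\,(n+3)\log2,$$
which implies the claim.
\end{proof}

\section{Generalizations}

Let us first spell out what Theorem \ref{counter} means for commutators. Let $\mathcal C_k$ be the supremum of the $\ell^2(\Z)$ operator norms of
$$f\mapsto\sum_{t\ne0}\Big(\int b(x+\alpha t)\,d\nu(\alpha)\Big)^k\,\frac{f(x+t)}{t},$$
over complex $b$ with $\|b\|_\infty\le1$ and finitely supported probability measures $\nu$ on $\Z$. If $a$ is real and $\|a\|_\infty\le L$, then
$$1+ia=(1+L^2)(1-b)\qquad\text{with}\qquad\|b\|_\infty\le\frac{L}{\sqrt{1+L^2}}<1.$$
So a subexponential bound for $\mathcal C_k$ would control $C_{\nu,a}$ uniformly in $\nu$, by a geometric series. Theorem \ref{counter} thus implies
$$\limsup_{k\to\infty}\mathcal C_k^{1/k}>1,$$
unless some $\mathcal C_k$ is already infinite. The polynomial bounds for the classical commutators depend on the particular measure $d\alpha$.

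Next, the proof of Theorem \ref{rep} did not use that $t$ is one dimensional. It holds verbatim for $t\in\R^d$ and $x\in(\R^d)^n$, with $\xi t$ read as a scalar product. For $K\in L^1(\R^d)$, let $H_{n,K}$ be the operator \eqref{simplex} with $K(t)\,dt$ in place of the truncated Hilbert kernel.

\begin{theorem}\label{general}
If $\Theta$ has mass $M$ on $\R^d$, then
$$\|H_{n,K}\|\ge e^{-\kappa_nM}\Big|\int_{\R^d}e^{i\Theta(t)}K(t)\,dt\Big| .$$
Consequently $\|H_{n,K}\|\to\|K\|_1$ as $n\to\infty$, for every choice of exponents.
\end{theorem}

\begin{proof}
The inequality is obtained exactly as \eqref{lower} was. Real trigonometric polynomials are dense in the real space $L^1(|K|\,dt)$. So we can choose $\Theta$ of finite mass for which $\int e^{i\Theta}K$ is as close to $\|K\|_1$ as we wish. Since $\kappa_n\to0$, the lower limit is at least $\|K\|_1$. H\"older's inequality gives the opposite bound.
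\end{proof}

In particular, the exponential growth persists for kernels that are less singular than $1/t$. Fix $0\le\theta<1$ and consider the truncations of $t^{-1}(1+|\log|t||)^{-\theta}$. Taking $r=1$, $R=e^{1/\kappa_n}$ and $\Theta=\Theta_{r,R}$ in Theorem \ref{general}, and using \eqref{sign}, we obtain the lower bound $c_\theta(4/\pi)^{(1-\theta)n}$ for large $n$.

\end{document}
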